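\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\se}{\setminus}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title{\bf A direct proof of uniqueness in inverse acoustic and
electromagnetic scattering by penetrable obstacles with embedded objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
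\maketitle

\begin{abstract}
This paper is concerned with recovering the shape of an inhomogeneous
penetrable obstacle, which may have objects buried in it, from acoustic or
electromagnetic far-field data at one frequency. Yang, Zhang and Zhang proved
uniqueness by means of interior transmission problems and $L^p$ estimates for
integral equations. We show that neither is needed. One integral identity,
obtained by using the cut-off incident field as a test function, settles every
case that their arguments cover. One of their acoustic statements assumes only
that $|n-1|\ge\vep_0$ near the boundary, although its proof needs $n-1$ to
keep one sign. We prove the missing case by a separate and longer argument.
\end{abstract}

\section{Introduction}

Consider a time-harmonic wave which travels through a homogeneous medium and
meets a penetrable body of unknown composition. We ask whether measurements
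taken far away determine the outline of the body.

Let $D\subset\R^3$ be the body, a bounded domain with $C^2$ boundary, outward
normal $\nu$ and connected exterior. Let $D_b\Subset D$ be the possibly empty
union of the embedded obstacles. The refractive index $n$ is bounded and
measurable, has ${\rm Re}\,n>0$ and ${\rm Im}\,n\ge0$, and equals $1$ outside
$D$. Given a wave number $k>0$ and a constant $\la>0$, the total acoustic field
$u=u^i+u^s$ satisfies
\begin{align}
\Delta u+k^2nu&=0 &&\text{in }\R^3\se(\pa D\cup\ov{D_b}),\label{ac1}\\
u^+=u^-,\quad \pa_\nu u^+&=\la\,\pa_\nu u^- &&\text{on }\pa D,\\
\mathscr B(u)&=0 &&\text{on }\pa D_b.\label{ac3}
\end{align}
Here $\pm$ mark the exterior and interior traces, $\mathscr B$ is a
sound-soft, sound-hard, impedance or mixed condition, and $u^s$ obeys the
Sommerfeld radiation condition. For $u^i=e^{ikx\cdot d}$, $d\in\Sp^2$, the
far-field pattern of $u^s$ is written $u^\infty(\hat x;d)$.

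In the electromagnetic problem the total electric field $E=E^i+E^s$ satisfies,
with a constant $\la_H>0$,
\begin{align}
\curl\curl E-k^2nE&=0 &&\text{in }\R^3\se(\pa D\cup\ov{D_b}),\label{em1}\\
\nu\times E^+=\nu\times E^-,\quad
\nu\times\curl E^+&=\la_H\,\nu\times\curl E^- &&\text{on }\pa D,\\
\mathscr B_E(E)&=0 &&\text{on }\pa D_b.\label{em3}
\end{align}
Here $\mathscr B_E$ is a perfect conductor or impedance condition, and $E^s$
obeys the Silver--M\"uller condition. For
$E^i=(i/k)\curl\curl(pe^{ikx\cdot d})$, $p\in\R^3$, the far-field pattern is
written $E^\infty(\hat x;d;p)$.

As in \cite{YZZ}, both direct problems are assumed to be well-posed. The
{\em inverse problem} is to find $D$ from the far-field patterns when $k$ and
$\la$ (or $\la_H$) are known but $n$ and $D_b$ are not. The connectedness of
the exterior is tacit in \cite{YZZ}. It cannot be dropped, since a cavity
sealed off by a sound-soft shell is invisible.

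For $D_b=\emptyset$, uniqueness goes back to Isakov \cite{I}, who let a
singular source approach the boundary. Kirsch and Kress \cite{KK} simplified
his proof, and H\"ahner \cite{H93} treated Maxwell's equations. Interior
transmission problems were brought into the subject in \cite{H00,CC}. Embedded
obstacles were considered in \cite{LZ} for a known constant index, and in
\cite{LZZ} by means of dipole sources. The theorems proved here are those of
Yang, Zhang and Zhang \cite[Theorems 2.9, 3.8 and 3.10]{YZZ}. Their proofs rest
on four interior transmission problems, posed in a small domain, and on four
a priori estimates derived from boundary or volume integral equations. The
later extensions \cite{WY,LYZ} follow the same scheme.

We keep the singular sources of \cite{I,KK} and dispense with the rest. Testing
an integral identity with singular solutions is also a classical idea
\cite{A,Ik}. What shortens the proof is that the difference of the two total
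fields vanishes outside $D$ near the point being probed. This difference is
therefore almost orthogonal to the incident field (Lemma \ref{le-id}), and its
singularity never has to be determined. The ordinary energy estimate is enough,
and each theorem reduces to a comparison of two powers.

One acoustic case needs more. For $\la=1$, the theorem in \cite{YZZ} assumes
only that $|n-1|\ge\vep_0$ near $\pa D$. Its proof, however, relies on
\cite[Lemma 2.2]{YZZ}, which requires $n>1+r_0$ or $0<n<1-r_1$. The short
argument covers these indices and others, but not a contrast that changes sign
arbitrarily close to the boundary. We know of no earlier proof of that case.
Our proof of it is not as elementary as the rest of the paper. It follows the
strategy introduced by OpenAI \cite{OAI} for the smooth anisotropic Calder\'on
problem and applied to potentials in \cite{CJLT}. No result of those papers is
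used.

The paper is arranged as follows. Sections \ref{sec2} and \ref{sec3} treat the
acoustic and the electromagnetic problem, and together they replace all the
proofs in \cite{YZZ}. Section \ref{sec4} is needed only for the case that those
proofs do not reach.

\section{The inverse acoustic scattering problem}\label{sec2}

The three lemmas of this section hold for both kinds of waves. For acoustic
waves let $\cD=\nabla$. For electromagnetic waves let $\cD=\curl$, $u=E$ and
$\la=\la_H$. Let $V(\Omega)$ be the space of $f\in L^2(\Omega)$ with
$\cD f\in L^2(\Omega)$, that is, $H^1(\Omega)$ or $H(\curl,\Omega)$. In both
cases
\begin{equation}\label{leib}
|\cD(\zeta f)-\zeta\cD f|\le|\nabla\zeta|\,|f|
\end{equation}
for smooth real $\zeta$. Dot products are bilinear, and
$\Phi(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$.

\subsection{A priori estimates for the direct problem}

Put $\Lambda=\la$ in $D$ and $\Lambda=1$ elsewhere. The total field satisfies,
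with $F=0$,
\begin{equation}\label{weak}
\int\Lambda\,(\cD u\cdot\cD\varphi-k^2n\,u\cdot\varphi)\,dx=F(\varphi)
\end{equation}
for all $\varphi\in V$ with compact support in $\R^3\se\ov{D_b}$. The case
$\Lambda=n=1$, $F=0$ is called the {\em free equation}.

Well-posedness is understood in the usual variational sense. Let $F$ be a
bounded functional on $V$, supported in a fixed compact subset of
$\R^3\se\ov{D_b}$. Then \eqref{weak} has a unique radiating solution satisfying
the boundary condition on $\pa D_b$, and its local $V$-norms are at most
$C\|F\|$.

\begin{lemma}\label{le-en}
Let $B$ be a ball with $\ov B\cap\ov{D_b}=\emptyset$, and let the incident
field $h$ solve the free equation near $\ov D$. Then
\begin{equation}\label{en1}
\|u^s\|_{V(B)}\le C\|h\|_{V(D)}.
\end{equation}
For acoustic waves with $\la=1$ we also have
\begin{equation}\label{en2}
\|u^s\|_{H^1(B)}\le C\big(\|h\|_{L^{6/5}(D)}+\|h\|_{H^1(D\se B)}\big).
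\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $\zeta$ which vanishes near $\ov{D_b}$ and equals $1$ near
$\ov B\cup(\R^3\se D)$. The field $u-\zeta h$ is radiating, satisfies the
boundary condition and equals $u^s$ in $B$. By the free equation for $h$, it
solves \eqref{weak} with
\[
F(\varphi)=-\int_D\zeta\big[(\la-1)\cD h\cdot\cD\varphi
-k^2(\la n-1)h\cdot\varphi\big]dx+F_1(\varphi).
\]
Here $F_1$ collects the terms containing $\nabla\zeta$, so that
$\|F_1\|\le C\|h\|_{V(D\se B)}$ by \eqref{leib}. This gives \eqref{en1}. If
$\la=1$, the term with $\cD h$ is absent, and the embedding $H^1\subset L^6$
gives \eqref{en2}.
\end{proof}

\subsection{Singular incident fields and an integral identity}\label{sec22}

Suppose that $(D,n,D_b)$ and $(\wt D,\wt n,\wt D_b)$ have the same far-field
patterns but $D\ne\wt D$. Let $G$ be the unbounded component of
$\R^3\se\ov{D\cup\wt D}$. By Rellich's lemma \cite{CK}, the total fields $u$
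and $\wt u$ agree in $G$ whenever the incident field is a finite linear
combination of plane waves.

If $\pa G\subset\ov D$, then $G$ is open and closed in the exterior of $D$ and
so equals it. The same holds for $\wt D$. Hence, after interchanging the
scatterers if necessary, there is a point $z^*\in\pa G\cap\pa D$ outside the
closure of $\wt D$. Since $\pa D\in C^2$, every sufficiently small ball $B$
centred at $z^*$ satisfies
\[
\ov B\cap\ov{\wt D\cup D_b}=\emptyset,\qquad B\se\ov D\subset G.
\]
Fix such a ball and put $U=B\cap D$ and $\nu=\nu(z^*)$. Fix also
$\chi\in C_0^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $z^*$.

The next lemma is classical; compare \cite{KK}.

\begin{lemma}\label{le-den}
For $z\in G$, the function $\Phi(\cdot,z)$ and its derivatives up to order two
can be approximated simultaneously, uniformly on $\ov{D\cup\wt D}$, by finite
linear combinations of the functions $e^{ikx\cdot d}$, $d\in\Sp^2$.
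\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem gives a distribution $f$, supported in
$\ov{D\cup\wt D}$, which annihilates every $e^{ikx\cdot d}$ but not
$\Phi(\cdot,z)$. The radiating field $y\mapsto\langle f,\Phi(\cdot,y)\rangle$
then has zero far-field pattern. So it vanishes in $G$, a contradiction.
\end{proof}

For large $j$ let $\psi_j$ be such an approximation to $\Phi(\cdot,z^*+\nu/j)$,
with error at most $1$. Put $\varrho_j(x)=j^{-1}+|x-z^*|$. Since $D$ has an
exterior tangent ball at $z^*$,
\begin{equation}\label{upper}
|\pa^\alpha\psi_j|\le C\varrho_j^{-1-|\alpha|}
\quad\text{in }D\cup\wt D,\qquad|\alpha|\le2.
\end{equation}
Integration in polar coordinates gives
\begin{equation}\label{norms}
\|\varrho_j^{-2}\|_{L^{6/5}(D)}=O(1),\qquad
\|\varrho_j^{-2}\|_{L^2(D)}=O(j^{1/2}),\qquad
\|\varrho_j^{-3}\|_{L^2(D)}=O(j^{3/2}).
\end{equation}
For $|y+\nu|<1/2$ and large $j$, the point $z^*+y/j$ lies in $U$. On this ball
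the functions $j^{-1}\psi_j(z^*+y/j)$ converge in $C^2$ to $1/(4\pi|y-\nu|)$.
Therefore, with some $c>0$,
\begin{equation}\label{lower}
\int_U\chi|\pa_\nu\psi_j|^2dx\ge cj,\qquad
\int_U\chi|\nabla\pa_\nu\psi_j|^2dx\ge cj^3.
\end{equation}

\begin{lemma}\label{le-id}
Let $h_j$ be finite linear combinations of incident plane waves. Assume that
they are bounded in $V$ on each open subset of $D\cup\wt D$ at a positive
distance from $z^*$. Let $u_j$, $\wt u_j$ be the total fields, and put
\[
w_j=u_j-\wt u_j,\qquad\varphi_j=\chi\ov{h_j},\qquad
Q_j(f)=\int_U(\cD f\cdot\cD\varphi_j-k^2f\cdot\varphi_j)\,dx.
\]
Then $\|\wt u_j-h_j\|_{V(B)}=O(1)$, and
\begin{gather}
(\la-1)Q_j(\wt u_j)+\la Q_j(w_j)
=\la k^2\int_U(n-1)\,u_j\cdot\varphi_j\,dx,\label{id}\\
|Q_j(w_j)|\le C\|w_j\|_{V(U)}.\label{orth}
\end{gather}
\end{lemma}

\begin{proof}
The first claim is \eqref{en1} for $\wt D$. Next, test the equations for $u_j$
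and $\wt u_j$ with $\varphi_j$. The two integrands agree in $B\se\ov D$, so the
integrals over $U$ agree:
\[
\la Q_j(u_j)-\la k^2\int_U(n-1)\,u_j\cdot\varphi_j\,dx=Q_j(\wt u_j).
\]
This is \eqref{id}. Finally, test the free equation for $\ov{h_j}$ with
$\chi w_j$, which vanishes outside $\ov U$. Subtracting the result from
$Q_j(w_j)$ gives
\[
Q_j(w_j)=\int_U\big[\cD w_j\cdot\cD(\chi\ov{h_j})
-\cD(\chi w_j)\cdot\cD\ov{h_j}\big]dx.
\]
Only the terms containing $\nabla\chi$ survive, and $h_j$ is bounded in $V$ on
the part of $U$ where $\nabla\chi\ne0$. This proves \eqref{orth}.
\end{proof}

\subsection{Uniqueness of the inverse problem}

When $\la=1$ the boundary has to be marked by the index. We use the assumption
of \cite{YZZ}, whose neighbourhood of $\pa D$ is necessarily one-sided.

\medskip\noindent
{\bf Assumption (A)}: there is $\vep_0>0$ such that $|n(x)-1|\ge\vep_0$ for
almost every $x\in D$ near $\pa D$.

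\medskip
We call the contrast {\em locally definite} if each point of $\pa D$ has a
neighbourhood in which ${\rm Re}\,(e^{i\vartheta}(n-1))\ge\vep_0$ almost
everywhere in $D$, for some real $\vartheta$ and some $\vep_0>0$. This includes
the cases $n>1+r_0$ and $n<1-r_1$. It also includes every index that satisfies
(A) and is continuous up to $\pa D$.

\begin{theorem}\label{th-ac}
Let $(D,n,D_b)$ and $(\wt D,\wt n,\wt D_b)$ be two scatterers for
\eqref{ac1}--\eqref{ac3}, with the same $k$ and $\la$. Assume that
$u^\infty(\hat x;d)=\wt u^\infty(\hat x;d)$ for all $\hat x,d\in\Sp^2$.

{\rm(i)} If $\la\ne1$, then $D=\wt D$.

{\rm(ii)} If $\la=1$ and both $n$ and $\wt n$ satisfy {\rm(A)}, then $D=\wt D$.
\end{theorem}

\begin{proof}
Suppose that $D\ne\wt D$, and apply Lemma \ref{le-id} to $h_j=\pa_\nu\psi_j$.

(i) By \eqref{upper}--\eqref{lower},
\begin{equation}\label{three}
\|h_j\|_{L^2(D)}=O(j^{1/2}),\qquad\|\cD h_j\|_{L^2(D)}=O(j^{3/2}),\qquad
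\int_U\chi|\cD h_j|^2dx\ge cj^3.
\end{equation}
By \eqref{en1}, $u_j$ and $w_j$ are $O(j^{3/2})$ in $V(U)$. Hence \eqref{id}
and \eqref{orth} give $(\la-1)Q_j(\wt u_j)=O(j^2)$. But $\wt u_j=h_j+O(1)$ in
$V(U)$, so
\[
Q_j(\wt u_j)=\int_U\chi|\cD h_j|^2dx+O(j^{3/2}).
\]
This contradicts \eqref{three}.

(ii) By \eqref{en2} and \eqref{norms}, $u_j-h_j$ is bounded in $H^1(U)$, and
hence so is $w_j$. Now \eqref{id} and \eqref{orth} give
\[
\int_U(n-1)\chi|h_j|^2dx=O(j^{1/2}).
\]
If the contrast is locally definite and $B$ is small, then by \eqref{lower} the
left side has modulus at least $c\vep_0j$, a contradiction. For any other index
satisfying (A), the contradiction is supplied by Proposition \ref{pr-osc}.
\end{proof}

\section{The inverse electromagnetic scattering problem}\label{sec3}

We now take $\cD=\curl$ and keep the notation of Section \ref{sec22}. The
fields
\[
m_j=\curl(\nu\psi_j),\qquad e_j=\curl m_j=\nabla\pa_\nu\psi_j+k^2\nu\psi_j
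\]
are finite linear combinations of electromagnetic plane waves, and
$\curl e_j=k^2m_j$. By \eqref{upper}--\eqref{lower}, for large $j$,
\begin{equation}\label{dip}
|m_j|\le C\varrho_j^{-2},\quad|e_j|\le C\varrho_j^{-3}
\quad\text{in }D\cup\wt D,\qquad\int_U\chi|e_j|^2dx\ge cj^3.
\end{equation}

\subsection{Determining the penetrable obstacle}

\begin{theorem}\label{th-em1}
Let $\la_H\ne1$, and let $(D,n,D_b)$ and $(\wt D,\wt n,\wt D_b)$ be two
scatterers for \eqref{em1}--\eqref{em3}. If
$E^\infty(\hat x;d;p)=\wt E^\infty(\hat x;d;p)$ for all $\hat x,d\in\Sp^2$ and
$p\in\R^3$, then $D=\wt D$.
\end{theorem}

\begin{proof}
Suppose not, and take $h_j=m_j$. By \eqref{dip} and \eqref{norms}, the
estimates \eqref{three} hold. The proof of Theorem \ref{th-ac}(i) used only
these estimates and Lemmas \ref{le-en} and \ref{le-id}, so it applies without
change.
\end{proof}

\subsection{Determining the support of the inhomogeneous medium}

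\begin{theorem}\label{th-em2}
Let $\la_H=1$ and $D_b=\wt D_b=\emptyset$, and let $n\in C^1(\ov D)$ and
$\wt n\in C^1(\ov{\wt D})$ satisfy {\rm(A)}. If
$E^\infty(\hat x;d;p)=\wt E^\infty(\hat x;d;p)$ for all $\hat x,d\in\Sp^2$ and
$p\in\R^3$, then $D=\wt D$.
\end{theorem}

\begin{proof}
Suppose not, and take $h_j=e_j$. Let $n^*\ne1$ be the limit of $n$ at $z^*$
from inside $D$. By \eqref{en1}, $u_j$ and $w_j$ are $O(j^{3/2})$ in $V(U)$. By
\eqref{dip}, both $\curl\varphi_j$ and $(n-n^*)\varphi_j$ are $O(j^{1/2})$ in
$L^2(U)$. So \eqref{orth} and \eqref{id} give
\[
\int_Uw_j\cdot\varphi_j\,dx=O(j^2),\qquad
(n^*-1)\int_Uu_j\cdot\varphi_j\,dx=O(j^2).
\]
Hence $\int_U\wt u_j\cdot\varphi_j\,dx=O(j^2)$. This integral equals
$\int_U\chi|e_j|^2dx+O(j^{3/2})$, which contradicts \eqref{dip}.
\end{proof}

\begin{remark}
The last proof allows embedded obstacles. It uses only that the indices are
Lipschitz continuous near the boundary, together with (A) and the
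well-posedness of the direct problem.
\end{remark}

\section{Acoustic media with oscillating contrast}\label{sec4}

In this section $\la=1$, and we are in the acoustic situation of Section
\ref{sec22}. The following result completes the proof of Theorem
\ref{th-ac}(ii).

\begin{proposition}\label{pr-osc}
We have $n=1$ almost everywhere in a neighbourhood of $z^*$.
\end{proposition}

The plan is that of \cite{OAI}. We continue the point-source fields by Hartogs'
method, integrate the continued kernel over small spheres, and then shrink the
spheres by means of an identity from tensor tomography. Below, $B(p,t)$ is the
open ball with centre $p$ and radius $t$.

\subsection{Continuation of the point-source fields}

Put $L=\Delta+k^2n$. Shrink $B$ so that
$k^2({\rm diam}\,B)^2\|n\|_{L^\infty(B)}\le1/8$. Fix an open ball
$\cO\subset B\se\ov D$ tangent to $\pa D$ at $z^*$.

We need the three-spheres inequality with its exact exponent. Let $Lu=0$ near a
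shell $t_0\le|x-p|\le t_1$, where $\ov{B(p,t_1)}\subset B$. Let $M_0$, $M_1$ be
the suprema of $|u|$ on fixed neighbourhoods of the two boundary spheres. Then
\begin{equation}\label{3s}
\sup_{|x-p|=t}|u|\le CM_0^{1-\beta}M_1^\beta,\qquad t=t_0^{1-\beta}t_1^\beta,
\end{equation}
locally uniformly in $\beta\in(0,1)$.

To see this, take $p=0$ and $s=\log|x|$. On spherical harmonics of degree $l$
we have $|x|^2\Delta=(\pa_s-l)(\pa_s+l+1)$. The Fourier transform in $s$ then
gives
\[
\||x|^{-\tau}v\|_{L^2}\le4\||x|^{2-\tau}\Delta v\|_{L^2}
\]
for integers $\tau$ and $v\in H^2$ with compact support in $\R^3\se\{0\}$.
Apply this to $u$ times a radial cut-off that varies only just outside the two
spheres if $\tau\ge0$, and just inside them if $\tau<0$. Absorbing $k^2n$ and
using interior estimates bounds the left side of \eqref{3s} by
$C[(t/t_0)^\tau M_0+(t/t_1)^\tau M_1]$. Balancing the two terms gives
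\eqref{3s}.

As usual, a chain of balls yields unique continuation for $L$, and also
propagation of smallness. That is, if $Lu=0$ in a connected open set
$\Omega\subset B$, then
\begin{equation}\label{prop}
\sup_{\Omega''}|u|\le C\big(\sup_{\Omega'}|u|\big)^\beta
\big(\sup_\Omega|u|\big)^{1-\beta}
\end{equation}
for a ball $\Omega'\subset\Omega$ and a compact set $\Omega''\subset\Omega$,
with $\beta>0$ independent of $u$.

A {\em product solution} is a continuous function $K(x,y)$ with $L_xK=0$ and
$(\Delta_y+k^2)K=0$. If it is defined for $s_1<|y-p|<s_2$, then
\[
K(x,y)=\sum_{l,m}\big[f_{lm}(x)J_l(|y-p|)+g_{lm}(x)H_l(|y-p|)\big]
Y_l^m\Big(\frac{y-p}{|y-p|}\Big).
\]
Here $J_l(t)\sim t^l$ and $H_l(t)\sim t^{-l-1}$, as $l\to\infty$, are multiples
of the spherical Bessel and Hankel functions of $kt$ \cite{CK}. If $K$ is
defined for $y$ in a whole ball about $p$, then $g_{lm}=0$. Green's formula on
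the spheres about $p$ shows that $Lf_{lm}=Lg_{lm}=0$ and that
\[
f_{lm}=O(s^{-l})\quad(s<s_2),\qquad g_{lm}=O(s^l)\quad(s>s_1),
\]
uniformly in $m$ and locally uniformly in $x$. Conversely, these bounds make
the series converge to a product solution. So we can continue $K$ by applying
\eqref{3s} or \eqref{prop} to its coefficients.

\begin{lemma}\label{le-amp}
Let $0<\vep_1<1/50$. There is $\rho>0$ with the following property. Use
coordinates with origin $z^*+\rho\nu$ and unit of length $\rho$, and put
$\kappa=\rho k$ and $q=\kappa^2(n-1)$. Then $\kappa\le1$, $|q|\le1$, and there
is a function $a(x,\theta)$ on $\{|x|<3\}\times\Sp^2$ with
\begin{equation}\label{amp}
(\Delta+2i\kappa\,\theta\cdot\nabla+q)a=0,\qquad a=1\quad\text{for }|x|<1.
\end{equation}
Its components $a_l$ of degree $l$ in $\theta$ satisfy
\begin{equation}\label{decay}
|a_l|+|\nabla a_l|\le C(\vep_1\kappa)^l/l!\qquad\text{for }|x|\le2.
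\end{equation}
\end{lemma}

\begin{proof}
For $x\in B$, let $K_1(x,y)$, $y\in\cO$, and $K_2(x,y)$, $y\in B$, be the total
fields of $D$ and $\wt D$ for the incident field $\Phi(\cdot,y)$. Off the
diagonal, $K_1$ is a product solution, and so is $K_2$ for $x\in\cO$. The
difference $K_2-\Phi$ solves the Helmholtz equation in each variable on
$B\times B$. By Lemmas \ref{le-en} and \ref{le-den}, $K_1=K_2$ on
$\cO\times\cO$.

Fix $\delta$ smaller than the radius of $\cO$, with $B(z^*,5\delta)\subset B$.
Put $Z=\{x:\delta\le|x-z^*|\le3\delta\}$.

\smallskip
{\em Step 1. For some $\delta_1>0$ there is a product solution on
$B(z^*,\delta_1)\times Z$ which equals $K_2$ when $x\in\cO$.}
Call $y_0\in B\se\{z^*\}$ good if such a solution exists on
$B(z^*,t)\times B(y_0,t)$ for some $t>0$. The points of $\cO$ are good, because
of $K_1$.

Let $y_0$ be good, let $\ov{B(y_0,s)}\subset B\se\{z^*\}$, and take $t$ small.
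The coefficients $f_{lm}$ about $y_0$ are $O((t/2)^{-l})$ on $B(z^*,t/2)$ and
$O(s^{-l})$ in $\cO\cap B(z^*,t)$. Apply \eqref{3s} about $p=z^*+d\nu$ with
$t_0=d/2$ and $t_1=t/4$. For radii up to $2d$, the exponent $\beta$ tends to
$0$ with $d$. So for small $d$ we have $f_{lm}=O((s/2)^{-l})$ near $z^*$, and
every point of $B(y_0,s/2)$ is good.

By connectedness all points of $B\se\{z^*\}$ are good. The local solutions
agree on overlaps by unique continuation in $x$, and $Z$ is compact.

\smallskip
{\em Step 2. For a possibly smaller $\delta_1$, $K_1$ extends to a product
solution on $Z\times B(z^*,\delta_1)$.}
Expand $K_1$ about $p=z^*+d\nu$, with $d<\delta/8$. On
$\Omega=\{\delta/2<|x-z^*|<4\delta\}$ the coefficients are $O((d/2)^{-l})$. On
a fixed ball $\Omega'\Subset\Omega\cap\cO$ they are those of $K_2$, hence
$O((\delta/4)^{-l})$. By \eqref{prop}, for $x\in Z$ the series converges when
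$|y-p|<(d/2)^{1-\beta}(\delta/4)^\beta$. Since $\beta$ does not depend on $d$,
this radius exceeds $2d$ for small $d$.

\smallskip
{\em Step 3. Continuation towards the diagonal.}
Let $\rho$ be small, $d=\rho/4$ and $p\in B(z^*+\rho\nu,d)$. Expand the
solution of Step 1 about $p$. Its coefficients $f_{lm}$ are
$O((2\delta)^{-l})$. Its coefficients $g_{lm}$ are $O((2\delta)^l)$ near
$|x-p|=\delta_1/2$. Near $\ov{B(p,d)}$ they are those of $K_2$, hence $O(s^l)$
for every $s>d$. By \eqref{3s}, for $|x-p|=t\in(d,10\rho]$ the series converges
when
\[
t(4\delta/\delta_1)^\beta<|y-p|<2\delta.
\]

Likewise, the coefficients of $K_1$ about $p$ are $O(s^{-l})$ near $|x-p|=d$
for every $s<d$. By Step 2 they are $O((\delta_1/2)^{-l})$ near
$|x-p|=2\delta$. So for $|x-p|=t\in(d,10\rho]$ that series converges when
\[
|y-p|<t\big(\delta_1/(4\delta)\big)^{\beta'}.
\]
Both exponents $\beta,\beta'$ tend to $0$ with $\rho$, uniformly in $t$ and $p$.

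Pass to the new coordinates, multiplying all kernels by $\rho$. Given
$\eta\in(0,1)$, for small $\rho$ we have obtained product solutions on all the
sets
\[
W^+=\{|x-p|<\alpha,\ \alpha+\eta<|y-p|<10\},\qquad
W^-=\{|y-p|<\alpha,\ \alpha+\eta<|x-p|<10\},
\]
where $|p|<1/4$ and $1/2\le\alpha\le4$. Each of them equals $K_2$ when
$x\in\cO$ and $K_1$ when $y\in\cO$. This follows by unique continuation from
$p$, in $B(p,\alpha)$ or in the convex set $B(p,\alpha)\cap\cO$.

\smallskip
{\em Step 4. Gluing.}
The intersection of two of these sets is a product. By unique continuation, the
two solutions agree on it as soon as one factor is connected and meets $\cO$.
For two sets of the same sign, one factor is convex and contains $0\in\cO$.

Now let $W^+$ and $W^-$ intersect, and call their centres $p$ and $p'$. Then
$p\ne p'$, and each factor is a ball minus a closed ball, hence connected. With
$e=(p-p')/|p-p'|$, the factors contain points $p+te$ and $p'-t'e$, where
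$0<t,t'<4$. One of these two points lies in $\{|x|<5,\ x\cdot\nu>-1/4\}$, and
this set is contained in $\cO$ for small $\rho$.

Thus the solutions define one product solution $K$. For $x\ne y$, the function
$p\mapsto|x-p|-|y-p|$ does not vanish identically on $B(0,1/4)$. By
compactness, if $\eta$ is small in terms of $\vep_1$ alone, the domain of $K$
contains $\{0.9\le|x|\le3,\ \vep_1/2\le|x-y|\le2\vep_1\}$.

\smallskip
{\em Step 5. The function $a$.}
For $0.9<|x|<3$ and $h(y)=e^{i\kappa y\cdot\theta}$, put
\[
a(x,\theta)=e^{-i\kappa x\cdot\theta}\int_{|y-x|=\vep_1}
\Big(K(x,y)\frac{\pa h}{\pa\nu(y)}-h(y)\frac{\pa K(x,y)}{\pa\nu(y)}\Big)ds(y),
\]
where $\nu(y)$ is the outward normal of the sphere. By Green's formula the
sphere can be kept fixed while $x$ varies slightly. So the integral solves
$(\Delta+\kappa^2+q)u=0$. For $x\in\cO$ we have $K=K_2$, and the integral
equals $h(x)$. Extending $a$ by $1$ to the unit ball, we obtain \eqref{amp}.

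By interior regularity, $K$ and its $y$-derivatives are $C^1$. Put $y=x+z$ and
use
\[
e^{i\kappa z\cdot\theta}=\sum_li^l(2l+1)j_l(\kappa|z|)P_l(\theta\cdot z/|z|).
\]
For $t\le1$, both $j_l(t)$ and $tj_l'(t)/(l+1)$ are $O(t^l/(2^ll!))$. This
gives \eqref{decay}.
\end{proof}

\subsection{A weighted a priori estimate}

Let $0<\vep,\sigma\le1$ and $s=\log|x|$. On $\Sigma=\{1\le|x|\le2\}$ define
\[
\omega=\sigma\log\big(1+e^{(s-1/4)/\sigma}\big),\qquad
r=e^{-\phi}=\vep e^{5s-s^2}\omega^5,\qquad\mu=2/\omega.
\]
The function $\omega$ is increasing and log-concave in $s$, and
$\max(s-1/4,0)<\omega<2$. With absolute constants,
\begin{equation}\label{wt}
|\pa^\alpha\phi|\le C\mu^{|\alpha|}\quad(1\le|\alpha|\le4),\qquad
r\mu^5\le C\vep.
\end{equation}
Write the metric $g=r^{-2}dx^2$ as $e^{2f(s)}(ds^2+g_{\Sp^2})$, with
$f=\phi+s$. Its sectional curvatures lie between $-e^{-2f}f''$ and
$-e^{-2f}(f'^2-1)$. Since $f''\ge2$ and $f'\le-2$, they are at most $-r^2/2$.

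For $1\le M\le\infty$ put $c_l=\max\{l/2,\min\{l,M^{1/4}l^{3/4}\}\}$. Thus
$l/2\le c_l\le l$, and $c_l/l^{3/4}$ is nondecreasing. Multiplication by
$\theta$ splits as $\theta_++\theta_-$, where $\theta_\pm$ changes the degree
of a spherical harmonic by $\pm1$. With $\nabla_m=\nabla-m\nabla\phi$, define
\[
A_l=\nabla_{l-1/2}\cdot\nabla_{l-1/2},\qquad
S_l=c_{l+1}r^{-1}\theta_+\cdot\nabla_{l-1/2},\qquad
S_l'=-c_lr^{-1}\theta_-\cdot\nabla_{-l-3/2}.
\]
Integrals and norms are taken with respect to $dx\,d\theta$ unless stated
otherwise.

\begin{lemma}\label{le-car}
Let $b=(b_l)_{l\ge0}$ be a finite sequence of functions $b_l(x,\theta)$ which
are $H^2$ in $x$, supported in $\Sigma$ and of degree $l$ in $\theta$. Put
$b_{-1}=0$. If $\vep$ is below an absolute constant, then
\[
\cE(b):=\sum_l\int r^{-2}\mu^{-2}\,\mathfrak e_l
\le C\sum_l\|A_lb_l+S_{l-1}b_{l-1}\|^2,\qquad
\mathfrak e_l:=(l+1)|\nabla b_l|^2+(l+1)^3|b_l|^2,
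\]
with $C$ independent of $\vep$, $\sigma$ and $M$.
\end{lemma}

\begin{proof}
By density we may take the $b_l$ smooth. Subtract
$\sum_l\|A_l^*b_l+S'_{l+1}b_{l+1}\|^2$ from the sum on the right. What remains
is $I_1+I_2+I_3$, where
\begin{gather*}
I_1=\sum_l\big(\|S_lb_l\|^2-\|S_l'b_l\|^2\big),\qquad
I_2=\sum_l\big([A_l^*,A_l]b_l,b_l\big),\\
I_3=2\,{\rm Re}\sum_{l\ge1}\big((S_{l-1}^*A_l-A_{l-1}S_l')b_l,b_{l-1}\big).
\end{gather*}

{\em The error terms.}
Regard the operators as polynomials in $(\nabla,l)$. The commutator
$[A_l^*,A_l]$ has degree three and is divisible by $l-1/2$. Next,
$S_{l-1}^*=-c_lr^{-1}\theta_-\cdot\nabla_{-l+1/2}$ has the same leading part as
$S_l'$, and $A_l$ has the same leading part as $A_{l-1}$. So the operator in
$I_3$ is $c_lr^{-1}$ times a polynomial of degree two. Each term of these two
operators carries four and three $x$-derivatives in total, respectively,
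counting those on $\phi$. Integrating by parts once in the second-order terms
and using \eqref{wt}, we get
\[
|I_2|+|I_3|\le C\sum_l\int(\mu^4+r^{-1}\mu^3)\,\mathfrak e_l\le C\vep\,\cE(b).
\]

{\em The main term.}
It remains to show that $I_1\ge c\,\cE(b)$. We use the Pestov identity in the
form given in \cite[Proposition 3.4]{PSU}. Let $X$ be the geodesic vector field
on the unit sphere bundle of a Riemannian $3$-manifold. Let $v$ have compact
support and degree $l$ on each fibre. Then $Xv=X_+v+X_-v$, with degrees
$l\pm1$, and
\begin{equation}\label{pestov}
(2l+2)\|X_+v\|_g^2-2l\|X_-v\|_g^2
=\|\nabla^{\rm h}v\|_g^2-(R\nabla^{\rm v}v,\nabla^{\rm v}v)_g=:\mathcal P.
\end{equation}
Here $\nabla^{\rm v}$ is the vertical gradient, $\nabla^{\rm h}$ is the part of
the horizontal gradient orthogonal to $X$, and $R$ is the curvature operator.
The norms are those of the Liouville measure.

For our metric the unit vectors are $r\theta$ and the measure is
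$r^{-3}dx\,d\theta$. The full horizontal gradient is $r(\nabla+\Gamma)$, where
$|\Gamma v|\le C\mu|\nabla_\theta v|$, and
$X=r(\theta\cdot\nabla+\nabla\phi\cdot\nabla_\theta)$. In degree $l$ we have
$\nabla_\theta=(l+1)\theta_--l\theta_+$, so
\[
X_+=r\theta_+\cdot\nabla_l,\qquad X_-=r\theta_-\cdot\nabla_{-l-1}.
\]
Take $v=r^{-1/2}b_l$. Then $\|S_lb_l\|=c_{l+1}\|X_+v\|_g$ and
$\|S_l'b_l\|=c_l\|X_-v\|_g$. By \eqref{pestov} and the properties of $c_l$, the
$l$th term of $I_1$ equals
\[
\frac{c_{l+1}^2}{2l+2}\,\mathcal P
+\Big(\frac l{l+1}c_{l+1}^2-c_l^2\Big)\|X_-v\|_g^2
\ \ge\ \frac{l+1}8\,\mathcal P+\frac l8\|X_-v\|_g^2.
\]
We also have $\|X_+v\|_g^2\le\mathcal P+\|X_-v\|_g^2$, and $X_-v=0$ for $l=0$.
With the curvature bound, the $l$th term is therefore at least
\[
c(l+1)\int r^{-1}\big(|(\nabla+\Gamma)v|^2+l(l+1)|v|^2\big).
\]
For $l=0$ we have $\Gamma v=0$ and
$\int r^{-1}|v|^2\le C\int r^{-1}|\nabla v|^2$. This follows by integrating
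along rays from $|x|=1$, because $r$ increases with $|x|$. So for every $l$ the
factor $l(l+1)$ may be replaced by $(l+1)^2$. Finally,
\[
\int_{\Sp^2}|\nabla b_l|^2d\theta\le Cr\int_{\Sp^2}
\big(|(\nabla+\Gamma)v|^2+\mu^2(l+1)^2|v|^2\big)d\theta.
\]
Hence $I_1\ge c\,\cE(b)$.
\end{proof}

\subsection{Determining the support of the inhomogeneous medium}

\begin{proof}[Proof of Proposition \ref{pr-osc}]
Fix a small absolute constant $\vep$, and take $a$ from Lemma \ref{le-amp} with
$\vep_1=10^{-5}\vep$. Choose $\chi_0\in C_0^\infty(B(0,2))$ with $\chi_0=1$ for
$|x|\le3/2$. Put
\[
b_l=\frac{c_1\cdots c_l}{(2i\kappa)^l}\,r^{1/2-l}\chi_0\,(a_l-\delta_{l0}).
\]
By \eqref{amp}, each $b_l$ is $H^2$ in $x$ and supported in $\Sigma$, and
\[
A_lb_l+S_{l-1}b_{l-1}
=-qb_l+4\kappa^2c_{l+1}^{-1}r\,\theta_-\cdot\nabla_{l+1/2}b_{l+1}+F_l.
\]
Here $F_l$ consists of $-\delta_{l0}r^{1/2}\chi_0q$ and of terms containing
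derivatives of $\chi_0$. On $\supp\nabla\chi_0$ we have $\omega>1/10$, hence
$r\ge\vep_1$. So \eqref{decay} gives $\|F_l\|\le C(l+1)2^{-l}$, uniformly in
$\sigma$ and $M$.

Suppose that the $H^1$ norms of the $b_l$ decay geometrically. Apply Lemma
\ref{le-car} to $(b_0,\dots,b_N)$ and let $N\to\infty$. The extra term
$\|S_Nb_N\|^2$ tends to zero. By \eqref{wt}, the first two terms on the right
of the equation contribute at most $C\vep\,\cE(b)$ and are absorbed. Thus
\begin{equation}\label{final}
\cE(b)\le C_0,
\end{equation}
with $C_0$ independent of $\sigma$ and $M$.

We claim that \eqref{final} holds for $M=\infty$ and all $\sigma\in(0,1]$. For
$\sigma=1$ we have $r\ge\vep_1$ on all of $\Sigma$, so \eqref{decay} gives the
required decay. Assume the claim for $\sigma$, and let $\sigma'$ be so close to
it that $r_{\sigma'}\ge\frac23r_\sigma$ on $\Sigma$. For finite $M$ we have
$c_l=l/2$ when $l\ge16M$. The sequence belonging to $(\sigma',M)$ is therefore
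$O((l+1)(3/4)^l)$ in $H^1$, and so it satisfies \eqref{final}. Letting
$M\to\infty$ proves the claim for $\sigma'$, by Fatou's lemma. Every $\sigma>0$
is reached in finitely many such steps.

Keeping only $l=0,1$ in \eqref{final}, we find that
\[
\int_{1<|x|<3/2}\omega^{-3}\big(|a_0-1|^2+|a_1|^2\big)\le C
\]
for all $\sigma$. As $\sigma\to0$, $\omega$ tends to $0$ for $|x|<e^{1/4}$.
Hence $a_0=1$ and $a_1=0$ in that ball. The component of degree zero of
\eqref{amp} is
\[
(\Delta+q)a_0+2i\kappa\,\theta_-\cdot\nabla a_1=0,
\]
so $q=0$ almost everywhere in the ball. The ball contains $z^*$, which lies on
the unit sphere in these coordinates.
\end{proof}

\end{document}
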